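\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\DG}{\mathcal D(G)}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fK}{\mathfrak K}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Braiding and Schur--Weyl duality for the quantum double of a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
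\maketitle

\begin{abstract}
Let $G$ be a compact, simply connected, simple Lie group. We determine the commutant of the pure braid group on a tensor product of irreducible $*$-representations of the quantum double $\DG$. The charges are arbitrary, and we require only that sufficiently many fluxes stay away from the centre. Apart from the invariant states and an explicit finite group of symmetries, the braid group and $\DG$ generate each other's commutants. In the absence of these exceptions, almost all multiplicity spaces in the Clebsch--Gordan series are irreducible and mutually inequivalent braid group representations. For trivial charges this answers, for spheres with many holes and generic boundary classes, Goldman's question about the decomposition of $L^2$ of a moduli space of flat connections. The case $G=SU(2)$ is worked out.
\end{abstract}

\section{Introduction}

A tensor product of representations of a quasi-triangular Hopf algebra carries two commuting actions, one of the algebra and one of the pure braid group. Both in knot theory and in the physics of anyons one wants to know whether each generates the commutant of the other. If so, a single decomposition describes both fusion and statistics. The model result is Jimbo's Schur--Weyl duality for $U_q(\mathfrak{gl}_N)$ \cite{Jim}. See \cite{LZ} for other Lie types, and \cite{FLW} for the related density theorems at roots of unity. For the double of a finite group the braid group has finite image \cite{ERW}. All these results concern finite dimensional spaces.

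The irreducible $*$-representations of the quantum double $\DG$ of a compact group were classified by Koornwinder and Muller \cite{KM}. Koornwinder, Bais and Muller \cite{KBM} computed the braiding and the fusion of two of them. These representations describe particles in $ISO(3)$ Chern--Simons theory \cite{BM}, and their noncompact analogues describe particles in $(2+1)$-dimensional gravity \cite{BMS}. For many particles the fusion multiplicities are typically infinite, and we know of no earlier determination of the braid group representations which occur.

The same question has come up in geometry. For uncharged particles, the multiplicity space of an uncharged channel is $L^2$ of a moduli space of flat $G$-connections on a sphere with holes. Ergodicity of the mapping class group on such moduli spaces was proved by Goldman for $SU(2)$ \cite{G2}, and by Pickrell and Xia for general compact groups in positive genus \cite{PX}. Ergodicity identifies the invariant vectors. Goldman asked for the decomposition of their orthogonal complement into irreducibles \cite[\S2.2]{G3}, and showed for closed surfaces that the centre of $SU(N)$ makes this complement reducible \cite{G4}.

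We prove Schur--Weyl duality for $\DG$ when the number of particles is large (Theorem \ref{main}). The main point is that Wilson loops, which are multiplication operators, can be recovered from braids, which move points. For this we take averages of braids with unbounded total weight and show that they converge on a dense domain. Weighted averages of group elements have served to prove irreducibility in other settings \cite{CS,BaMu}. We also use Goldman's twist flows and his bracket formula \cite{G1}, and the passage from Dehn twists to flows in \cite{G2,GX}.

The paper is organised as follows. Section \ref{s2} describes the two actions and states the theorem. Section \ref{s3} discusses twists. In section \ref{s4} we prove ergodicity and find the operators which commute with both braids and Wilson loops. Section \ref{s5} obtains Wilson loops from braids, and section \ref{s6} completes the proof. Section \ref{s7} treats $SU(2)$. Some measure theory is collected in the appendix.

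\section{Tensor products and braiding}\label{s2}

Throughout, $G$ is a compact, connected, simply connected, simple Lie group of rank $r$, with centre $Z$ and maximal torus $T$. The Lie algebras $\ft\subset\fg$ carry an invariant inner product. The weight lattice is $\Lambda\subset\ft$, with $(\exp\theta)^\lambda=e^{i\ip\lambda\theta}$, and $\fA$ is the open fundamental alcove. A regular element is $x=g\exp(\theta(x))g^{-1}$ with unique $\theta(x)\in\fA$ and unique $gT$. For $s\in T$ and $\sigma\in\ft$ we put
\[
s[x]:=gsg^{-1},\qquad \sigma[x]:=\Ad(g)\sigma .
\]

An irreducible $*$-representation $\Pi^A_\alpha$ of $\DG$, or \emph{particle}, is labelled by a conjugacy class $A$ and an irreducible representation $\alpha$ (the \emph{charge}) of the centraliser of a representative of $A$ \cite{KM}. Fix $n$ particles $(A_i,\alpha_i)$ with representatives $g_i$ and centralisers $N_i$. Put $N=\prod N_i$, and let $\alpha=\bigotimes\alpha_i$ act on $V$. The tensor product of the particles is
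\[
H=\{\Phi\in L^2(G^n,V)\mid \Phi(uh)=\alpha(h)^{-1}\Phi(u),\ h\in N\}.
\]
The \emph{fluxes} $x_i=u_ig_iu_i^{-1}$ form a point of $\cX=\prod A_i$, and $x_*=x_1\cdots x_n$ is the total flux. By \cite[\S4]{KBM} the double acts as
\begin{equation}\label{act}
(\Pi(F)\Phi)(u)=\int_G F(x_*,g)\,\Phi(g^{-1}u_1,\dots,g^{-1}u_n)\,dg .
\end{equation}
By \cite[\S5]{KBM} the braid operator of two neighbours is induced by the map
\begin{equation}\label{braid}
(u_i,u_{i+1})\mapsto(x_iu_{i+1},\,u_i).
\end{equation}
Let $\cD$ and $\cB$ be the von Neumann algebras on $H$ generated by $\DG$ and by the pure braid group $P_n$. They commute. A braid which is not pure identifies the whole structure with that of a reordered tensor product, so we may reorder the particles at will.

There are two further sources of operators commuting with $\cB$. The first is the space $H_0$ of those $\Phi$ which depend only on $x_*$. Braids fix it pointwise, and it is zero unless all charges are trivial. The second is the following.

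\begin{defn}
A \emph{symmetry} is a pair $\xi=(\vartheta,z)\in\operatorname{Aut}(G)\times Z^n$ with $z_i\vartheta(A_i)=A_i$ for all $i$. It acts on $\cX$ by $x_i\mapsto z_i\vartheta(x_i)$. It is \emph{inner} if $\vartheta$ is inner and all $z_i=e$. The finite group of symmetries modulo inner ones is denoted by $\Xi$.
\end{defn}

Choose $m_i$ with $m_ig_im_i^{-1}=z_i\vartheta(g_i)$. Then $u_i\mapsto\vartheta(u_i)m_i$ lifts $\xi$ to $G^n$. Composition with the lift is a unitary $U_\xi$ from $H$ onto the space $H^\xi$ with charges $\alpha_i^\xi(h)=\alpha_i(m_i^{-1}\vartheta(h)m_i)$. The lift commutes with \eqref{braid} up to central factors, which act by scalars. Hence
\begin{equation}\label{cxi}
U_\xi\,\beta=c_\xi(\beta)\,\beta\,U_\xi\qquad(\beta\in P_n)
\end{equation}
for a character $c_\xi$. Call $\xi$ \emph{admissible} if $\alpha^\xi\simeq\alpha$ and $c_\xi=1$; we then identify $H^\xi$ with $H$. Let $\cD^+$ be the von Neumann algebra generated by $\cD$ and the $U_\xi$ with $\xi$ admissible. Inner symmetries give elements of $\cD$. For generic classes $\Xi$ is trivial, so that $\cD^+=\cD$.

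\begin{defn}
A set $I$ of particles is \emph{full} if the product of the classes $A_i$, $i\in I$, is all of $G$.
\end{defn}

\begin{thm}\label{main}
There is an integer $n_0$, depending only on $G$, with the following property. If the particles contain $n_0$ disjoint full sets, then
\[
\cB'=\mathcal L(H_0)\oplus\cD^+|_{H_0^\perp},
\]
where $\mathcal L(H_0)$ consists of all bounded operators on $H_0$. In particular, $\cB'=\cD$ and $\cD'=\cB$ if some charge is nontrivial and all admissible symmetries are inner.
\end{thm}

By Lemma \ref{full}, for each $\rho>0$ there is a number $n(G,\rho)$ such that the hypothesis holds whenever $n(G,\rho)$ of the classes have distance at least $\rho$ from $Z$. The other particles are unrestricted.

Decomposing $H$ over the class of $x_*$ and under its centraliser gives the Clebsch--Gordan series
\begin{equation}\label{CG}
H\simeq\bigoplus_{\lambda\in\Lambda}\int_{\fA}^\oplus \Pi^{\theta}_\lambda\otimes M^\theta_\lambda\;d\theta ,
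\end{equation}
where $P_n$ acts on the multiplicity spaces $M^\theta_\lambda$. If all charges are trivial, then $M_0^\theta$ is $L^2$ of the moduli space $\{x\in\cX\mid x_*=\exp\theta\}/T$ of flat connections on a sphere with $n+1$ holes.

\begin{cor}\label{cor}
Under the hypothesis of Theorem \ref{main}, suppose that all admissible symmetries are inner. If all charges are trivial, replace $M^\theta_0$ by the orthogonal complement of the constants. Then, for $\theta$ outside a null set, the nonzero $M^\theta_\lambda$ are irreducible and mutually inequivalent representations of $P_n$.
\end{cor}

\begin{proof}
On $H_0^\perp$ the theorem gives $\cB=\cD'=\bigoplus_\lambda\int^\oplus1\otimes\mathcal L(M^\theta_\lambda)\,d\theta$. So almost all $M_\lambda^\theta$ are irreducible, and \eqref{CG} gives the central decomposition for $P_n$. The components of a central decomposition are disjoint outside a null set \cite[8.4.1]{Dix}.
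\end{proof}

\section{Twists}\label{s3}

We regard braids as mapping classes of a disc with $n$ punctures. A \emph{curve} will mean a simple closed curve which encloses a full set. We freely use the fact that configurations of curves of the same topological type are related by a braid \cite[\S1.3]{FM}. For a set $I$ of particles, $x_I$ is the product of their fluxes in increasing order. If $I$ is full, the law of $x_I$ is equivalent to Haar measure (Lemma \ref{full}).

Let $\gamma$ be the round curve enclosing a set $I$ of consecutive particles. Put $\theta_\gamma=\theta(x_I)$. For $s\in T$, let $s\cdot_\gamma u$ be obtained from $u$ by multiplying each $u_i$, $i\in I$, on the left by $s[x_I]$. This $T$-action preserves the measure, fixes $x_I$ and $x_*$, and commutes with $G$ and $N$. It also commutes with braids inside $\gamma$ and with braids which move $I$ as a whole. We may therefore define $\theta_\gamma$ and $s\cdot_\gamma$ for any curve by first making it round. Disjoint curves give commuting actions which fix each other's $\theta$.

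The \emph{twist} is $\tau_\gamma u=\exp(\theta_\gamma)\cdot_\gamma u$. We use the same letter for the operator $\Phi\mapsto\Phi\circ\tau_\gamma$. By \eqref{braid}, the full twist braid on consecutive particles $I$ acts as $u_i\mapsto x_Iu_ig_i^{-1}$. Since $\alpha_i(g_i)$ is a scalar, $\tau_\gamma\in\cB$. On the weight $\lambda$ subspace of the $T$-action, $\tau_\gamma$ is multiplication by $e^{i\ip\lambda{\theta_\gamma}}$. As $\theta_\gamma$ has an absolutely continuous law, the spectral projection of $\tau_\gamma$ at $1$ is
\[
(E_\gamma\Phi)(u)=\int_T\Phi(s\cdot_\gamma u)\,ds,\qquad\text{so}\quad E_\gamma\in\cB .
\]

For an arbitrary full set $I$, move its particles to the left by inverses of \eqref{braid}. This keeps $u_i$ for $i\in I$ and replaces the other $u_l$ by $q_l^{-1}u_l$, where $q_l=x_{\{i\in I\mid i>l\}}$. Let $\gamma_I$ be the curve which then becomes the round curve around $I$. We have $\theta_{\gamma_I}=\theta(x_I)$, and with $\hat s=s[x_I]$ its $T$-action is
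\begin{equation}\label{comb}
u_i\mapsto\hat s\,u_i\quad(i\in I),\qquad u_l\mapsto\hat s\,q_l\,\hat s^{-1}q_l^{-1}u_l\quad(l\notin I).
\end{equation}

Let $\varpi$ be the irreducible representation of $G$ whose nonzero weights are the short roots (all roots, in the simply laced case). It is faithful on $G/Z$. Its character $\chi$ is real and invariant under $\operatorname{Aut}(G)$. The \emph{Wilson loop} of $\gamma$ is the function $\chi_\gamma=\chi(\exp\theta_\gamma)$ on $\cX$, also regarded as a multiplication operator.

\begin{defn}
Two curves \emph{cross} if they meet transversally in two points and each of the three bounded regions contains a full set.
\end{defn}

We write $\partial_\gamma$ for the derivative along the $T$-action of $\gamma$.

\begin{lem}\label{cross}
Let $\gamma$ and $\gamma'$ cross, and put $K=\partial_\gamma\theta_{\gamma'}$, a function on $\cX$ with values in $\End(\ft)$.

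(a) We have $\partial_{\gamma'}\theta_\gamma=-K^t$. No proper linear subspace of $\End(\ft)$ contains $K$ with positive probability.

(b) The operators $E_\gamma e^{im\chi_{\gamma'}}$ and $E_\gamma\tau_{\gamma'}^m(1-E_{\gamma'})$ tend strongly to $0$ as $m\to\infty$.
\end{lem}

\begin{proof}
(a) After a braid there are three consecutive full sets with fluxes $a,b,c$, and the curves are round with fluxes $ab=g\exp(\theta_\gamma)g^{-1}$ and $bc=g'\exp(\theta_{\gamma'})g'^{-1}$. Each action conjugates $b$. Differentiation gives
\[
K=\mathrm{pr}_\ft\Ad(g')^{-1}(1-\Ad b)\Ad(g)|_\ft,\qquad
\partial_{\gamma'}\theta_\gamma=\mathrm{pr}_\ft\Ad(g)^{-1}(\Ad b^{-1}-1)\Ad(g')|_\ft .
\]
The law of $(ab,b,bc)$ is equivalent to Haar measure. So a linear equation which $K$ satisfies with positive probability holds, by analyticity, for all $b,g,g'$. Integrating over $b$, we see that it holds for all $\mathrm{pr}_\ft\Ad(g)|_\ft$. These span $\End(\ft)$ by Burnside's theorem.

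(b) Let $\psi$ be a real function, smooth on an open set of full measure. Then
\begin{equation}\label{RL}
\partial_\gamma\psi\ne0\ \text{a.e.}\quad\Longrightarrow\quad E_\gamma e^{im\psi}\to0\ \text{strongly}.
\end{equation}
Indeed, $\psi$ has an absolutely continuous law on almost every $T$-orbit, so the Riemann--Lebesgue lemma and dominated convergence apply. By (a), and since $K$ does not involve $\theta_{\gamma'}$ in the coordinates above, we may take $\psi=\chi_{\gamma'}$, or $\psi=\ip\lambda{\theta_{\gamma'}}$ with $\lambda\ne0$.
\end{proof}

\section{Invariant functions and Wilson loops}\label{s4}

Put $d=(\dim\varpi)^2$. In this section we assume only that there are $6d$ disjoint full sets $I_1,\dots,I_{6d}$. We order the particles so that each of these sets is consecutive and they occur from left to right. Let $\cF$ consist of the unions of two or three of them, and the unions of one of them with one further particle.

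Divide the list $I_1,\dots,I_{6d}$ into thirds. Call $x\in\cX$ \emph{good} if each third contains $d$ sets $I$ for which the $\varpi(x_I)$ form a basis of the matrix algebra $\End(\varpi)$. By Burnside's theorem, the determinant belonging to $d$ given sets is not identically zero. At a bad point two such determinants, in disjoint sets of variables, vanish. So the bad points form an algebraic set of codimension at least $2$.

\begin{lem}\label{trace}
Let $x$ be good, and let $\mathbb K$ be $\mathbb C$ or $\mathbb C[\varepsilon]/(\varepsilon^2)$. Suppose that $x_i'\in\End(\varpi)\otimes\mathbb K$ satisfy $\tr x'_I=\chi(x_I)$ for all $I\in\cF$. Then $x'_i=\psi(\varpi(x_i))$ for an automorphism $\psi$ of the $\mathbb K$-algebra $\End(\varpi)\otimes\mathbb K$.
\end{lem}

\begin{proof}
For $j=1,2,3$ define a linear map $\psi_j$ by $\varpi(x_I)\mapsto x'_I$ on a basis taken from the $j$-th third. The unions of two sets give $\tr(\psi_i(a)\psi_j(b))=\tr(ab)$ for $i\neq j$. The trace form is nondegenerate, so the $\psi_j$ are invertible, are equal to one map $\psi$, and preserve this form. The unions of three sets give
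\[
\tr(\psi(a)\psi(b)\psi(c))=\tr(abc)=\tr(\psi(ab)\psi(c)),
\]
so $\psi$ is multiplicative. Finally, a third which does not contain particle $i$ gives $\tr(\psi(a)x_i')=\tr(a\,\varpi(x_i))$ for all $a$.
\end{proof}

\begin{prop}\label{erg}
Let $m\ge1$. A measurable function on $G^n$ which is invariant under $\tau_{\gamma_I}^m$ for all $I\in\cF$ is almost everywhere a function of $x_*$.
\end{prop}

\begin{proof}
Almost surely $\exp(m\theta_{\gamma_I})$ generates a dense subgroup of $T$. So the function is invariant under the $T$-action of $\gamma_I$. Put $\sigma=\nabla\chi(x_I)\in\fg$ and $\sigma_l=\Ad(q_l)\sigma$. Since $\Ad(x_I)$ fixes $\sigma$, we have $\sigma_0=\sigma_n=\sigma$. By \eqref{comb}, the function is invariant under the flow of the smooth vector field $v_I$ whose right-trivialised components are $\sigma$ for $l\in I$ and $\sigma-\sigma_l$ for $l\notin I$. These fields are tangent to the fibres of $x_*$.

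We claim that over a good point their span has codimension at most $\dim G$. Let $a\in\fg^n$ be orthogonal to all $v_I$. Put $b_l=a_1+\dots+a_l$ and $c_l=b_{l-1}-\Ad(x_l)b_l$, and deform $x_l$ to $\exp(\varepsilon c_l)x_l$. The first order change of $\chi(x_I)$ is
\[
\sum_{l\in I}\bigl(\ip{b_{l-1}}{\sigma_{l-1}}-\ip{b_l}{\sigma_l}\bigr)
=-\ip{b_n}\sigma+\sum_{l\notin I}\ip{a_l}{\sigma_l}=-\ip a{v_I}=0 .
\]
Here the sum over all $l$ telescopes, and $\sigma_l=\sigma_{l-1}$ for $l\notin I$. Derivations of a matrix algebra are inner, so Lemma \ref{trace} gives $d\varpi(c_l)=M-\varpi(x_l)M\varpi(x_l)^{-1}$ for some matrix $M$. Projecting equivariantly onto $d\varpi(\fg)$, we find $\zeta\in\fg$ with $c_l=\zeta-\Ad(x_l)\zeta$. Thus $b_l-\zeta=\Ad(x_l)^{-1}(b_{l-1}-\zeta)$ and $b_0=0$. So $\zeta$ determines $a$, which proves the claim.

The fibres of $x_*\colon\cX\to G$ are connected. This is a case of the theorem that the moment map of a compact connected quasi-Hamiltonian space for a simply connected group has connected fibres \cite[Theorem 7.2]{AMM}. The groups $N_i$ are connected, so the fibres in $G^n$ are connected too. By Sard's theorem, almost every fibre is a manifold of codimension $\dim G$ in which the bad points have codimension at least $2$. Its good part is then connected, and the $v_I$ span its tangent spaces there. An invariant function is almost everywhere constant on such a fibre.
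\end{proof}

Let $\cW$ be the von Neumann algebra generated by the $\chi_{\gamma_I}$, $I\in\cF$.

\begin{prop}\label{comm}
The algebra $\cW$ consists of all bounded functions on $\cX$ which are invariant under the symmetries. Moreover $\cB'\cap\cW'\subset\cD^+$.
\end{prop}

\begin{proof}
Almost every pair generates a dense subgroup of $G$ \cite{Aue}. So almost every $x$ is good and generates a dense subgroup. Suppose that $x'$ has the same Wilson loops $\chi_{\gamma_I}$ as such an $x$. The automorphism of Lemma \ref{trace} then preserves $\varpi(G)\simeq G/Z$, so $x'$ is the image of $x$ under a symmetry. This proves the first statement. Density also shows that $\Xi$ acts freely on $\cX/G$ outside a null set.

Hence each $S\in\cW'$ is uniquely a sum $\sum_{\xi\in\Xi}S_\xi$ with $S_\xi\phi=(\phi\circ\xi)S_\xi$ for $\phi\in L^\infty(\cX/G)$. Let $S$ commute with $\cB$. By uniqueness each $S_\xi$ does too. The lift of $\xi$ commutes with twists up to central factors. So $S'=S_\xi U_\xi^{-1}\colon H^\xi\to H$ commutes with $L^\infty(\cX/G)$ and with all $\tau_{\gamma_I}^{|Z|}$.

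Cut $S'$ down on both sides to finitely many $G$-isotypic components. For $\Phi$ in these components, $g\mapsto\Phi(gu)$ lies in $\mathcal E\otimes V$, where $\mathcal E$ is a fixed finite dimensional space of functions on $G$ with prescribed central character. Since $G/Z$ acts essentially freely on $\cX$, this space is the fibre of the decomposition over $\cX/G$. The cut down operator is decomposable, so it has the form
\[
(S'\Phi)(u)=\kappa(u)\bigl[g\mapsto\Phi(gu)\bigr]
\]
for a unique bounded measurable $\kappa\colon G^n\to\operatorname{Hom}(\mathcal E\otimes V,V)$. Twists commute with $G$, so $\kappa$ is invariant under the $\tau_{\gamma_I}^{|Z|}$. By Proposition \ref{erg} it depends only on $x_*$. Covariance under $N$ now says that $\kappa$ intertwines $\alpha^\xi$ and $\alpha$. By Schur's lemma, either $\kappa=0$, or $\alpha^\xi\simeq\alpha$ and the operator has the form \eqref{act} with $F$ bounded and measurable.

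Removing the cut-off, we see that $S_\xi\neq0$ implies $\alpha^\xi\simeq\alpha$ and $S_\xi\in\cD U_\xi$. Since $S_\xi\in\cB'$, Eq.~\eqref{cxi} then forces $c_\xi=1$.
\end{proof}

\section{Wilson loops as limits of braids}\label{s5}

Each $\alpha_i$ determines a character of $Z$. A \emph{block} is a full set for which the product of these characters is trivial. Among any $|Z|$ characters of $Z$ some nonempty subfamily has trivial product, so any $|Z|$ disjoint full sets contain a block. Blocks which are counted together are understood to be disjoint. We will prove:

\begin{thm}\label{wilson}
There is an integer $n_1$, depending only on $G$, with the following property. Let $\eta$ and $\gamma$ be disjoint, non-nested curves, with $n_1$ blocks inside each and $n_1$ blocks outside both. Then $\phi(\chi_\eta)(1-E_\gamma)\in\cB$ for every bounded Borel function $\phi$.
\end{thm}

The proof has two steps, which we first describe. We conjugate a projection $E_\delta$ by powers, of size up to $R$, of $k$ commuting twists. The average of these conjugates has size $R^{-r}$ on smooth states. If $k$ is large, $R^r$ times the average converges to an explicit multiplication operator on each weight space of the twists. In this way $\cB$ acquires a commutative algebra of functions. In the second step we use the invariance of that algebra under further twists to show that it contains Wilson loops.

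\subsection{Averages of twists}

Consider $2k+1$ consecutive full sets with fluxes $x_0,x_1,y_1,\dots,x_k,y_k$, followed by any other particles. For the rest of this section the letters $x_j$ refer to these sets. Assume that the union $I$ of the $x$-sets has trivial central character. Let $\gamma_j$ be the round curve with flux $z_j=x_jy_j$, and write $\theta_j=\theta(z_j)$. Let $\delta=\gamma_I$, with flux $h=x_0\cdots x_k$. By \eqref{comb}, the map $s\cdot_\delta$ replaces $z_j$ by a conjugate of
\begin{equation}\label{newz}
z_j^s=s_jx_js_j^{-1}x_j^{-1}z_j,\qquad s_j=q_j\,s[h]\,q_j^{-1},\quad q_j=x_{j+1}\cdots x_k .
\end{equation}

The $\gamma_j$ define an action of $T^k$. Let $Q_\lambda$, $\lambda\in\Lambda^k$, be its weight projections. Put $\Lambda_*=(\Lambda\setminus0)^k$ and
\[
Q=\sum_{\lambda\in\Lambda_*}Q_\lambda=\prod_j(1-E_{\gamma_j})\in\cB .
\]
For $\lambda\in\Lambda_*$, the derivative of $\ip{\lambda_j}{\theta(z_j^s)}$ at $s=e$ in the direction $\sigma\in\ft$ is
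\begin{equation}\label{Lj}
L_j(\sigma)=\ip{(1-\Ad x_j)\Ad(q_j)\sigma[h]}{\lambda_j[z_j]} .
\end{equation}
Take real even $w_j\in C_c^\infty(\mathbb R)$, put $\hat w_j(\xi)=\int w_j(v)e^{iv\xi}dv$, and define
\begin{equation}\label{F}
F_\lambda=\text{the $T^k$-average of the function }\int_\ft\prod_{j=1}^k\hat w_j(L_j(\sigma))\,d\sigma .
\end{equation}

\begin{prop}\label{avg}
For a suitable $k$, depending only on $G$, the integrals in \eqref{F} converge absolutely almost everywhere, even if the factor $j=1$ is omitted. The spectral projections of the self-adjoint operator $F=\sum_{\lambda\in\Lambda_*}F_\lambda Q_\lambda$ on $QH$ belong to $\cB$.
\end{prop}

\begin{proof}
With the exponent $c$ of Lemma \ref{sub}, put
\[
\epsilon=\frac1{4r+4},\qquad \epsilon_1=\frac{c\epsilon}{4r},\qquad l=\Bigl\lceil\frac{2r+1}{\epsilon_1}\Bigr\rceil,\qquad k=3l .
\]
Let $U_s$ be composition with $s\cdot_\delta$, and let $\tau^p=\prod\tau_{\gamma_j}^{p_j}$ for $p\in\mathbb Z^k$. Define
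\[
A_R(s)=R^{-k}\sum_{p}\prod_jw_j(p_j/R)\;\tau^{-p}U_s\tau^p,\qquad A_R=R^r\int_TA_R(s)\,ds .
\]
Since $\int_T U_s\,ds=E_\delta$, the operator $A_R$ is a self-adjoint element of $\cB$. We show that, as $R\to\infty$, $QA_RQ$ tends to a positive multiple of $F$ in the strong resolvent sense. This implies the assertion about spectral projections.

\smallskip
\emph{(i) Reduction to the regular representation.} Let $G$ act on $L^2(G\times G)$ through $(x,u)\mapsto(gxg^{-1},gu)$, and let $x$ be the flux. The space $H'$ of a full set embeds $\DG$-equivariantly in a multiple of this representation. To see this, send $v\in H'$ to the function $u\mapsto u^{-1}v$. The flux $x'$ on $H'$ has absolutely continuous spectral measure, so $H'$ embeds in $L^2(G)\otimes\ell^2$ as a $C(G)$-module. Then put $x=ux'u^{-1}$.

All our operators are built from the $\DG$-actions on the $2k+1$ sets and from their braidings. They therefore commute with a tensor product of such embeddings. So it suffices to work in $L^2((G\times G)^{2k+1})$, on the subspace where $U_z=1$ for $z\in Z$. The fluxes are now independent and Haar distributed.

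Fix $\lambda\in\Lambda_*$ and a smooth $f=Q_\lambda f$ in this subspace, supported where all $\theta_j$ lie in a compact set $\fK\subset\fA$. Constants $C$ may depend on $f$ and the $w_j$, but not on $R$, $s$ or the weights $\mu$ below. Put $|s|=\|1-\Ad s\|$, which is comparable to the distance from $s$ to $Z$.

\smallskip
\emph{(ii) An estimate for given weights.} For $\mu_j\in\Lambda$ put $\phi_j=\ip{\lambda_j}{\theta(z_j^s)}-\ip{\mu_j}{\theta_j}$ and
\[
W_j=R^{-1}\sum_{p_j}w_j(p_j/R)e^{ip_j\phi_j}=\sum_{m\in\mathbb Z}\hat w_j\bigl(R(\phi_j+2\pi m)\bigr).
\]
Then $|W_j|\le C(1+R\operatorname{dist}(\phi_j,2\pi\mathbb Z))^{-1}$. Let $\mathbf 1_s$ be the indicator of the set where all $\theta(z_j^s)\in\fK$. We claim that for $J\subset\{1,\dots,k\}$
\begin{equation}\label{est1}
\Bigl\|\mathbf 1_s\prod_{j\in J}W_j\Bigr\|_2^2\le C(1+R|s|)^{-c|J|}.
\end{equation}
Use $h,x_1,z_1,\dots,x_k,z_k$ as independent variables, and integrate over $(x_1,z_1)$, then $(x_2,z_2)$, and so on. At stage $j$ the element $s_j$ is fixed, and $|s_j|=|s|$. For $j\in J$, Lemma \ref{sub} with $\rho=2^i/R$, $i\ge0$, bounds this stage by $C(1+R|s|)^{-c}$. This gives \eqref{est1}.

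Let $Q'$ be the projection which prescribes the weights $\mu_j$ for $j\in J$ only. In $Q'A_R(s)f$, summation over the $p_j$ with $j\in J$ produces the factor $\prod_{j\in J}W_j$ to the right of $Q'$. Applying the triangle inequality to the other sums, we get
\begin{equation}\label{est2}
\|Q'A_R(s)f\|^2\le C(1+R|s|)^{-c|J|}.
\end{equation}

\smallskip
\emph{(iii) An estimate for sets of weights.} Write $z_j=g_j\exp(\theta_j)g_j^{-1}$. Use as coordinates the $\theta_j$, the $g_jT$, the $x_j$ and the $u$-variables. The measure is a product, with density $|\Delta(\theta)|^2$ in $\theta\in\fA^k$, where $\Delta$ is a product of Weyl denominators. The $Q_\mu$ act on the other variables by formulas which do not involve $\theta$. For $|p|\le CR$ consider
\[
\zeta_p=\Delta(\theta)\,e^{-i\sum p_j\ip{\lambda_j}{\theta_j}}\,U_s\tau^pf .
\]
As a function of $\theta$, it extends smoothly from $\fA^k$ to $T^k$, with derivatives of order $m$ bounded by $C_mL^m$, in each of the following cases.
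\begin{itemize}
\item $L=R$, for all $s$. Indeed $\tau^pf$ is smooth, with derivatives $O(R^m)$. For fixed $x_0,\dots,x_k$, the map $s\cdot_\delta$ acts by fixed group elements.
\item $L=R^\epsilon$, for $|s|\le R^{\epsilon-1}$ and $R$ large. Here we extend by zero. By \eqref{newz}, on the support $\theta(z_j^s)-\theta_j$ and all its $\theta$-derivatives are $O(|s|)$.
\end{itemize}
Discard the Fourier modes of $\zeta_p$ on $T^k$ of length greater than $LR^{\epsilon_1}$. The error is smaller than any power of $R$. We have
\[
\Delta\, Q_\mu\tau^{-p}U_s\tau^pf=e^{i\sum p_j\ip{\lambda_j-\mu_j}{\theta_j}}Q_\mu\zeta_p ,
\]
so the $j$-th frequency of this term lies within $LR^{\epsilon_1}$ of $p_j(\lambda_j-\mu_j)$. A given frequency thus occurs for at most $CR^kn_\mu$ values of $p$, where
\[
n_\mu=\prod_j\min\Bigl\{1,\ R^{-1}+\frac{LR^{\epsilon_1-1}}{|\lambda_j-\mu_j|}\Bigr\}.
\]
Apply the Cauchy--Schwarz inequality at each frequency, and use $\sum_\mu\|Q_\mu\zeta_p\|^2\le C$. For every set $\Sigma\subset\Lambda^k$ this gives
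\begin{equation}\label{est3}
\sum_{\mu\in\Sigma}\|Q_\mu A_R(s)f\|^2\le C\sup_{\mu\in\Sigma}n_\mu .
\end{equation}
The truncation error has been absorbed, since $n_\mu\ge R^{-k}$.

\smallskip
\emph{(iv) The weights $\mu\ne\lambda$.} If $|s|\le R^{\epsilon-1}$, then \eqref{est3} with $L=R^\epsilon$ gives $\|(1-Q_\lambda)A_R(s)f\|\le CR^{\epsilon-1/2}$. These $s$ have measure $O(R^{(\epsilon-1)r})$. Their contribution to $(1-Q_\lambda)A_Rf$ is therefore $O(R^{-1/4})$.

Now let $|s|>R^{\epsilon-1}$. Call the index $j$ large for $\mu$ if $|\mu_j-\lambda_j|\ge R^{2\epsilon_1}$. By \eqref{est3} with $L=R$, the $\mu$ with at least $l$ large indices contribute $O(R^{-\epsilon_1l})$ to $\|A_R(s)f\|^2$. Every other $\mu$ has a set $J$ of $2l$ indices which are not large. There are $O(R^{4\epsilon_1rl})=O(R^{c\epsilon l})$ choices of $J$ and $(\mu_j)_{j\in J}$, and by \eqref{est2} each contributes $O(R^{-2c\epsilon l})$. Altogether
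\[
\|A_R(s)f\|^2\le CR^{-\epsilon_1l}\le CR^{-2r-1}.
\]
So these $s$ contribute $O(R^{-1/2})$ to $A_Rf$. Hence $(1-Q_\lambda)A_Rf\to0$.

\smallskip
\emph{(v) The weight $\mu=\lambda$.} Here $Q_\lambda A_R(s)f=Q_\lambda(\prod_jW_j\cdot U_sf)$, which depends only on $sZ$. Put $s=\exp(\sigma/R)$ on a fundamental domain for $T/Z$ centred at $e$. For fixed $\sigma$, the function $\prod_j W_j\cdot U_sf$ converges boundedly almost everywhere to $\prod_j\hat w_j(L_j(\sigma))f$. By \eqref{est1} its norm is at most $C(1+|\sigma|)^{-ck/2}$. Since $c(k-1)/2>r$, this bound is integrable over $\ft$, and dominated convergence gives
\[
A_Rf\to C_0F_\lambda f ,
\]
with a normalising constant $C_0>0$.

By Fatou's lemma, the bound \eqref{est1} with $|J|\ge k-1$ also gives the stated absolute convergence. It further shows that $F_\lambda$ is locally square integrable on the open set where all $z_j$ are regular. Smooth compactly supported functions on that set are dense in $L^2$ with weight $1+F_\lambda^2$, and averaging over $T^k$ and $Z$ preserves them. So the functions $f$ span a core for $F$. Convergence on a core implies strong resolvent convergence \cite[Theorem VIII.25]{RS}.
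\end{proof}

\subsection{Identification of the limits}

Now let $\gamma_1,\dots,\gamma_k$ be any disjoint, non-nested curves, each enclosing at least two blocks, with a further block outside all of them. Give $\Omega=\Lambda_*\times\cX$ a probability measure, using arbitrary positive weights on $\Lambda_*$. Let $\cC$ consist of the bounded $T^k$-invariant functions $\phi=(\phi_\lambda)$ on $\Omega$ with
\[
\sum_{\lambda\in\Lambda_*}\phi_\lambda Q_\lambda\in\cB .
\]
This is a von Neumann subalgebra of $L^\infty(\Omega)$. So it consists of the functions of one Borel map $q$ from $\Omega$ to a standard Borel space. It is invariant under the twists along curves inside $\gamma_1$. We call such a curve \emph{ample} if it encloses $6d$ blocks and there are two more blocks between it and $\gamma_1$.

\begin{lem}\label{free}
If $\eta$ is ample and $s\in T\setminus Z$, then $q(s\cdot_\eta\omega)\ne q(\omega)$ for almost all $\omega\in\Omega$.
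\end{lem}

\begin{proof}
After a braid, the inside of $\gamma_1$ consists of four consecutive full sets with fluxes $a,b,c,a'$, of which the first two are blocks, and $\eta$ is round with flux $bc$. Put $x_1=ab$ and $y_1=ca'$. Taking blocks for the other $x$-sets, we are in the situation of Proposition \ref{avg}.

Fix $w$ with $\hat w\ge0$ and $\hat w(0)>0$. Let $F^{(m)}$ be given by \eqref{F} with $\hat w_1(\xi)=\hat w(m\xi)$ and $\hat w_j=\hat w$ for $j\geq 2$. Each $F^{(m)}$ is a function of $q$. We regard it as a function of $x_1\in G$ with parameters $\pi=(\lambda,z_1,x_0,x_2,y_2,\dots,x_k,y_k)$.

For almost every $\pi$, the $F^{(m)}$ are not all essentially constant. Indeed, $L_1(\sigma)\ne0$ almost everywhere by \eqref{Lj}, so $F^{(m)}\to0$ almost everywhere by dominated convergence. At $x_1=e$, however, $L_1$ vanishes on the whole $T^k$-orbit. So $F^{(m)}(e)$ is positive, possibly infinite, and independent of $m$. For almost every $\pi$, the flux $h$ is regular almost everywhere on that orbit, so $F^{(m)}$ is lower semicontinuous at $e$ by Fatou's lemma. Essentially constant values would thus be bounded below and tend to zero, which is impossible.

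Suppose that the set where $q(s\cdot_\eta\omega)=q(\omega)$ has positive measure. It is invariant under the twists inside $\eta$. By Proposition \ref{erg}, applied to the particles inside $\eta$, it involves these particles only through $bc$. The law of $(a,b,bc,z_1)$ is equivalent to Haar measure. So we can fix $\pi$ as in the previous paragraph, and $\hat s=s[bc]$, such that for a set of $a$ of positive measure
\[
F^{(m)}(a\hat sb\hat s^{-1})=F^{(m)}(ab)\qquad\text{for all $m$ and almost all }b\in G .
\]
Equivalently, $F^{(m)}(a\hat sa^{-1}x)=F^{(m)}(x\hat s)$ for almost all $x$.

Let $G_0$ be the closed group of left translations which fix all $F^{(m)}$ almost everywhere. We have found a coset of $G_0$ which contains a subset of positive measure of the conjugacy class $A$ of $s$. By analyticity it contains all of $A$. So $G_0$ contains $AA^{-1}$, which generates $G$. Then all $F^{(m)}$ are essentially constant, a contradiction.
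\end{proof}

\begin{lem}\label{chi}
If two ample curves $\eta_1,\eta_2$ cross, then $\chi_{\eta_1}\in\cC$.
\end{lem}

\begin{proof}
Let $\nu$ be the relative product measure on $\Omega\times\Omega$ over $q$ (see the appendix). We must show that $\chi_{\eta_1}(\omega)=\chi_{\eta_1}(\omega')$ for $\nu$-almost all $(\omega,\omega')$.

Let $\eta$ be ample. Its action on $\Omega$ factors through $\bar T=T/Z$. Let $\Gamma(\omega,\omega')$ be the closed subgroup of $\bar T\times\bar T$ generated by $(\exp\theta_\eta(\omega),\exp\theta_\eta(\omega'))$. It takes countably many values, is constant on $\bar T\times\bar T$-orbits, and almost surely projects onto both factors. The measure $\nu$ is invariant under $\tau_\eta\times\tau_\eta$. By equidistribution, the part of $\nu$ on which $\Gamma$ has a given value is invariant under that subgroup.

If such a part is nonzero and $(s,e)\in\Gamma$, then $q(s\cdot_\eta\omega)=q(\omega')=q(\omega)$ with positive probability. Lemma \ref{free} gives $s=e$ in $\bar T$. The same holds for $(e,s)$. So $\Gamma$ is almost surely the graph of an automorphism $Y$ of $\bar T$, and
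\begin{equation}\label{graph}
\exp\theta_\eta(\omega')=Y(\exp\theta_\eta(\omega))\quad\text{in }\bar T .
\end{equation}
We also write $Y$ for the differential, which has determinant $\pm1$.

Consider a set $\Omega_0$ of positive $\nu$-measure on which the automorphisms for $\eta_1,\eta_2$ have fixed values $Y_1,Y_2$. For $\sigma\in\ft$, the flow $(\exp t\sigma,\exp tY_1\sigma)$ along $\eta_1$ preserves the part of $\nu$ belonging to $Y_1$. By the Borel--Cantelli lemma, along a sufficiently fast sequence $t\to0$ almost every pair of $\Omega_0$ eventually stays in $\Omega_0$. We may therefore differentiate \eqref{graph} for $\eta_2$ along this flow, and likewise with the curves interchanged. With $K=\partial_{\eta_1}\theta_{\eta_2}$, Lemma \ref{cross}(a) gives
\[
K(\omega')Y_1=Y_2K(\omega),\qquad K(\omega')^tY_2=Y_1K(\omega)^t .
\]
Eliminating $K(\omega')$, we obtain
\[
Y_2^tY_2\,K(\omega)=K(\omega)\,Y_1^tY_1
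\]
on a set of $\omega$ of positive measure. By Lemma \ref{cross}(a) this equation holds with any endomorphism in place of $K(\omega)$. Hence $Y_1^tY_1$ is a scalar, and $Y_1$ is orthogonal.

The character group of $\bar T$ is the root lattice, whose shortest nonzero vectors are the short roots. So $Y_1$ permutes the short roots and preserves $\chi|_T$. Now \eqref{graph} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wilson}]
Take $n_1=6d+k+1$. Choose disjoint, non-nested curves $\gamma_1,\dots,\gamma_k$, each crossing $\gamma$. Let each enclose one block from inside $\gamma$ and one from outside both $\gamma$ and $\eta$, and let $\gamma_1$ enclose $\eta$ in addition. Then $\eta$ is ample. It is crossed by a second ample curve, which encloses $6d$ blocks from inside $\eta$ and one of the two other blocks of $\gamma_1$. By Lemma \ref{chi}, $\phi(\chi_\eta)Q\in\cB$.

Since $\tau_\gamma$ commutes with $\chi_\eta$, the algebra $\cB$ contains
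\[
\phi(\chi_\eta)\,\tau_\gamma^{-m}Q\,\tau_\gamma^m(1-E_\gamma).
\]
We have $\|(1-Q)\Phi\|\le\sum_j\|E_{\gamma_j}\Phi\|$. So by Lemma \ref{cross}(b) these operators tend strongly to $\phi(\chi_\eta)(1-E_\gamma)$.
\end{proof}

\section{The commutant of the braid group}\label{s6}

We now prove Theorem \ref{main}, with $n_0=2n_1(6d+3)|Z|$. Order the particles so that they begin with consecutive sets $I_1,\dots,I_{6d},J_1,J_2,J_3$, each made of $2n_1$ consecutive blocks. Define $\cF$ and $\cW$ as in section \ref{s4}. Let $\delta_i$ be the round curve around $J_i$. Let $\eta$ be the round curve around the second half of $J_1$ and the first half of $J_2$, and put $v_m=e^{im\chi_\eta}$.

Let $S\in\cB'$, and let $\tilde S$ be a weak cluster point of the sequence $v_m^*Sv_m$. We show that $\tilde S\in\cD^+$ and that $S=\tilde S$ on $H_0^\perp$.

\smallskip
\emph{(i) $\tilde S$ commutes with $\cW$.} Each $I\in\cF$ misses $J_i$ for $i=1$ or $i=2$. Theorem \ref{wilson}, applied to $\gamma_I$ and $\delta_i$, gives $[S,\chi_{\gamma_I}]=[S,\chi_{\gamma_I}]E_{\delta_i}$. Since $\eta$ crosses $\delta_i$, Lemma \ref{cross}(b) shows that
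\[
[v_m^*Sv_m,\chi_{\gamma_I}]=v_m^*[S,\chi_{\gamma_I}]E_{\delta_i}v_m\to0\quad\text{strongly}.
\]

\smallskip
\emph{(ii) $\tilde S$ commutes with $\cB$.} By Theorem \ref{wilson}, $v_m(1-E_{\delta_3})\in\cB$. Hence $D=S-\tilde S$ satisfies $D=DE_{\delta_3}$. For $\beta\in P_n$ we get
\[
\tilde S-\beta\tilde S\beta^{-1}=\beta D\beta^{-1}E_{\beta\delta_3}-DE_{\delta_3}.
\]
By Proposition \ref{comm}, $\beta$ normalises $\cW$, and $\cW$ contains every Wilson loop. So this operator commutes with all Wilson loops.

Choose $\gamma$ crossing $\delta_3$, and put $\psi=\chi_\gamma+t\chi_{\beta\gamma}$. Both $\partial_{\delta_3}\chi_\gamma$ and $\partial_{\beta\delta_3}\chi_{\beta\gamma}$ are nonzero almost everywhere. So for all but countably many real $t$, the same holds for $\partial_{\delta_3}\psi$ and $\partial_{\beta\delta_3}\psi$. Conjugation by $e^{im\psi}$ fixes our operator, while by \eqref{RL} the conjugates tend strongly to zero. So the operator vanishes. By Proposition \ref{comm}, $\tilde S\in\cD^+$.

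\smallskip
\emph{(iii) $D$ vanishes on $H_0^\perp$.} We now know that $D\in\cB'$. If $D=DE_\gamma$ and $\gamma'$ crosses $\gamma$, then
\[
D(1-E_{\gamma'})=\tau_{\gamma'}^{-m}DE_\gamma\tau_{\gamma'}^m(1-E_{\gamma'})\to0 ,
\]
so $D=DE_{\gamma'}$. Two disjoint, non-nested curves which enclose two blocks each are both crossed by some third curve. So the property $D=DE_\gamma$ passes from $\delta_3$ to $\delta_1$ and $\delta_2$, and from these to every $\gamma_I$, $I\in\cF$. By Proposition \ref{erg}, the ranges of the $E_{\gamma_I}$ intersect in $H_0$. Thus the projection onto $H_0$ lies in $\cB$, and $D$ vanishes on $H_0^\perp$.

\smallskip
This proves $\cB'\subset\mathcal L(H_0)\oplus\cD^+|_{H_0^\perp}$. The reverse inclusion holds because $\cD^+\subset\cB'$ and braids fix $H_0$ pointwise. \qed

\section{Explicit results for $G=SU(2)$}\label{s7}

The classes $C_\mu$, $0\le\mu\le2\pi$, have representatives $\operatorname{diag}(e^{i\mu/2},e^{-i\mu/2})$. For $0<\mu<2\pi$ the centraliser is $U(1)$, and the particles are $\Pi^\mu_j$ with $j\in\frac12\mathbb Z$. In \cite{BM} these labels are the mass and the spin.

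By the fusion rules of \cite[\S7]{KBM}, $C_\mu C_\mu$ is the ball about $e$ formed by the $C_{\mu'}$ with $\mu'\le2\min(\mu,2\pi-\mu)$. So $2l$ copies of $C_\mu$ are full as soon as $l\ge\pi/\min(\mu,2\pi-\mu)$.

All automorphisms of $SU(2)$ are inner, and $-C_\mu=C_{2\pi-\mu}$. So $\Xi$ consists of the sign changes of fluxes of mass $\pi$. For such a sign change $m_i$ represents the Weyl reflection, which reverses the spin. On the generator of $P_n$ which links particles $i$ and $i'$, Eq.~\eqref{braid} gives $c_\xi=\alpha_i(z_{i'})\alpha_{i'}(z_i)$. A nontrivial sign change is therefore admissible exactly when all spins are integers and the particles affected are of type $\Pi^\pi_0$.

\begin{cor}
Let $0<\mu<2\pi$, and let $n$ be sufficiently large in terms of $\mu$. If $j\ne0$, then $P_n$ and $\mathcal D(SU(2))$ generate each other's commutants on $(\Pi^\mu_j)^{\otimes n}$. If $j=0$ and $\mu\ne\pi$, the same holds on $H_0^\perp$.
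\end{cor}

The full braid group also acts on $(\Pi^\mu_j)^{\otimes n}$ and commutes with the double, so the corollary holds for it too. In particular, for $j\neq0$ the exchange of two particles is a strong limit of linear combinations of pure braids.

\section{Conclusion}

For sufficiently many particles we have determined all operators which commute with braiding. Up to invariant states and the admissible symmetries, they are those of the quantum double. The Clebsch--Gordan series then also decomposes the braid group representation into irreducibles, and every observable commuting with $\DG$ is a limit of linear combinations of braids.

Some lower bound on the number of particles is needed. For two particles of $\mathcal D(SU(2))$, the generator of $P_2$ acts on the channel $\Pi^\mu_j$ by $e^{\pm ij\mu}$ times a fixed phase, and this does not separate the channels. Our bound $n_0$ is very large, and the smallest possible number of particles remains to be found. Corollary \ref{cor} concerns almost every total flux, and says nothing about a prescribed one.

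\appendix
\section{Some measure theoretical results}

\begin{lem}\label{full}
(a) If $I$ is full, the law of $x_I$ is equivalent to Haar measure.

(b) For each $\rho>0$ there is an $m$ such that any $m$ classes at distance at least $\rho$ from $Z$ have product $G$.
\end{lem}

\begin{proof}
(a) The product map is analytic and onto. By Sard's theorem it is a submersion somewhere, hence almost everywhere. So the law is absolutely continuous. Almost every point of $G$ is a regular value, and near such a point the density is positive.

(b) A convolution of $\dim G$ invariant measures on noncentral classes is absolutely continuous \cite{Rag}. So the corresponding product map is a submersion somewhere. This condition is open in the classes. By compactness, any product of $\dim G$ of our classes contains a ball whose radius depends only on $G$ and $\rho$. For a bi-invariant metric, the radii add when balls are multiplied.
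\end{proof}

We use the following fact \cite[\S3]{KlM}. For a finite dimensional normed space of real analytic functions on $G$ there are $C,c_0>0$ such that, for each nonzero $\phi$ in it and each $\kappa>0$, the set $\{|\phi|\le\kappa\|\phi\|\}$ has measure at most $C\kappa^{c_0}$.

\begin{lem}\label{sub}
There is $c\in(0,1]$, depending only on $G$, with the following property. Let $0\ne\lambda\in\ft$ and let $\fK\subset\fA$ be compact. For $s\in G\setminus Z$ put $z^s=sxs^{-1}x^{-1}z$. For any $\rho>0$ and any real measurable function $\psi$, the set of $(x,z)\in G^2$ with
\[
\theta(z^s)\in\fK,\qquad \operatorname{dist}\bigl(\ip\lambda{\theta(z^s)}-\psi(z),\,2\pi\mathbb Z\bigr)\le\rho
\]
has measure at most $C(\rho/|s|)^c$. Here $C$ depends only on $G$, $\lambda$ and $\fK$.
\end{lem}

\begin{proof}
We may assume $\rho<|s|$. Put $\kappa=(\rho/|s|)^{1/3}$ and $\phi=\ip\lambda{\theta(z^s)}$. With $s'=xsx^{-1}$, the element $z^s$ is conjugate to $z'=s'^{-1}zs$. Varying $x$ to $\exp(\zeta)x$, we find that the gradient of $\phi$ in $x$ is $(1-\Ad s')\lambda[z']$.

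The pair $(x,z')$ is Haar distributed. So the squared length of the gradient is distributed as $|(1-\Ad s)\Ad(g)\lambda|^2$, with $g$ Haar distributed. As functions of $g$, these lie in a finite dimensional space which does not depend on $s$ or $\lambda$. By Schur orthogonality their mean is comparable to $|s|^2|\lambda|^2$. Hence the gradient has length at least $\kappa|s|$ outside a set of measure $C\kappa^{2c_0}$.

Now fix $z$. All derivatives of $x\mapsto sxs^{-1}x^{-1}$ are $O(|s|)$. So within a fixed distance of the set where $\theta(z^s)\in\fK$, the first and second $x$-derivatives of $\phi$ are $O(|s|)$. Cover $G$, with bounded overlap, by coordinate balls whose radius is a small multiple of $\kappa$. Consider a ball containing a point where $\theta(z^s)\in\fK$ and the gradient is at least $\kappa|s|$. On this ball some directional derivative of $\phi$ stays above $\kappa|s|/2$, and $\phi$ varies by less than $\pi$. The set in question therefore occupies a fraction at most $C\rho/(\kappa^2|s|)=C\kappa$ of the ball. The lemma follows with $c=\min(2c_0,1)/3$.
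\end{proof}

Finally we recall the \emph{relative product} \cite[Ch.~6]{Gl}. Let $q$ be a Borel map from a standard probability space $(\Omega,m)$ to a standard Borel space, and let $m_y$ be the conditional measures on its fibres. Put $\nu=\int m_y\otimes m_y\,d(q_*m)(y)$. This measure is symmetric, has marginals $m$, and is carried by the pairs with $q(\omega)=q(\omega')$. A bounded function $\phi$ is a function of $q$ if and only if $\phi(\omega)=\phi(\omega')$ for $\nu$-almost all pairs. If an automorphism $\tau$ of $(\Omega,m)$ preserves the algebra of functions of $q$, then $\tau\times\tau$ preserves $\nu$.

\end{document}
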